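\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calN}{\mathcal N}
\newcommand{\Hsur}{\mathcal H_{\mathrm{sur}}}
\newcommand{\Hpp}{\mathcal H_{\mathrm{pp}}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of directional ballistic transport]{A short proof of directional ballistic transport in quantum waveguides}
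\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Schr\"odinger operator whose bounded potential is periodic in some variables and compactly supported in the rest. Black, Damanik, Kuchment, Malinovitch, and Young proved that its surface states have non-zero asymptotic velocity in the periodic directions and zero asymptotic velocity in the transverse ones. We give a short, self-contained proof of this theorem, and of the accompanying theorem on the analytic variation of surface states. The idea is to add to the Floquet fibers a multiple of an orthogonal projection that annihilates a given eigenspace and lifts the essential spectrum above its energy. Embedded and threshold eigenvalues then become discrete eigenvalues of a self-adjoint analytic family, where textbook perturbation theory applies.
\end{abstract}
\maketitle

\section{Introduction}
A potential that is periodic along a subspace of $\bbR^d$ and vanishes away from it is a basic model of an open quantum \emph{waveguide}. No wall holds a particle near the guide, yet the potential can bind \emph{surface states} there \cite{DaviesSimon}. Wave packets in a crystal travel with non-zero asymptotic velocity \cite{AschKnauf}, so a surface state ought to do the same along the guide, while having no velocity across it. This behavior, called \emph{directional ballistic transport}, was recently established by Black, Damanik, Kuchment, Malinovitch, and Young \cite{BDKMY}.

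The difficulty is that the Floquet fibers of such an operator live on a non-compact cylinder. Their eigenvalues can be embedded in the essential spectrum or sit at its thresholds, where ordinary perturbation theory says nothing about their dependence on the quasimomentum. In \cite{BDKMY}, this is overcome by passing to a two-sided Dirichlet-to-Neumann map, which is a semi-Fredholm operator depending nonlinearly on the energy.

In this paper, we show that a bounded self-adjoint perturbation removes the difficulty. Every eigenfunction of a fiber is also an eigenfunction, with energy \emph{below} the essential spectrum, of one of countably many penalized operators. These can be handled just like the fibers of a fully periodic operator.

\subsection{Main results}
Let $n,m\geq1$ and write points of $\bbR^{n+m}$ as $(x,y)$ with $x\in\bbR^n$ and $y\in\bbR^m$. Throughout, $V\in L^\infty(\bbR^{n+m})$ is real-valued and
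\begin{align}\label{eq:V}
V(x,y)=0\quad\text{for }|x|>1,\qquad V(x,y+j)=V(x,y)\quad\text{for }j\in\bbZ^m.
\end{align}
We study the self-adjoint operator $H=-\Delta+V$ with domain $H^2(\bbR^{n+m})$.

The partial Floquet transform $U$, recalled in Section~\ref{sec:prelim}, decomposes a state $\psi$ into functions $\psi_k$ on the cylinder $\calC=\bbR^n\times\bbT^m$, indexed by $k\in\calB=[0,2\pi)^m$. It decomposes $H$ into self-adjoint operators $H(k)$ on $L^2(\calC)$. With $\Hpp(k)$ the closed span of the eigenfunctions of $H(k)$, the surface subspace is
\begin{align*}
\Hsur=\{\psi\in L^2(\bbR^{n+m})\mid \psi_k\in\Hpp(k)\text{ for a.e. }k\in\calB\}.
\end{align*}
Let $X$ and $Y$ be multiplication by the vectors $x$ and $y$, let $Q=(X,Y)$, and write $A_H(t)=e^{itH}Ae^{-itH}$.

\begin{definition}[\cite{BDKMY}]
A state $\psi\in D(Q)$ exhibits \emph{directional ballistic transport} if, as $t\to\infty$, $t^{-1}X_H(t)\psi$ converges in norm to zero and $t^{-1}Y_H(t)\psi$ converges in norm to a non-zero limit.
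\end{definition}

The main theorem is the following.

\begin{theorem}\label{thm:transport}
Assume \eqref{eq:V}. Then every non-zero $\psi\in D(Q)\cap H^1(\bbR^{n+m})\cap\Hsur$ exhibits directional ballistic transport.
\end{theorem}

This contains the main theorem of \cite{BDKMY}, which is stated for $n\geq2$ and $\psi\in H^2$. There it is deduced from an analytic parameterization of the surface states. Our proof does not need that parameterization, but the same construction yields it as well.

\begin{theorem}\label{thm:analyticity}
Assume \eqref{eq:V}. There are countably many open sets $U_l\subset\calB$, and on each of them a real-analytic function $\lambda_l$ and a real-analytic family $\pi_l$ of finite rank orthogonal projections on $L^2(\calC)$, with the following properties.
\begin{enumerate}
\item For a.e.\ $k$, the numbers $\lambda_l(k)$ with $U_l\ni k$ list each eigenvalue of $H(k)$ exactly once, and the $\pi_l(k)$ are the corresponding eigenprojections. Thus,
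\begin{align*}
UH\vert_{\Hsur}U^*=\sum_l\int_{U_l}^\oplus\lambda_l(k)\pi_l(k)\,\frac{dk}{(2\pi)^m}.
\end{align*}
\item For each $l$, $\nabla\lambda_l\neq0$ almost everywhere on $U_l$.
\end{enumerate}
\end{theorem}

\subsection{Related work}
Surface states of partially periodic operators go back at least to Davies and Simon \cite{DaviesSimon}. Directional ballistic transport was first proved on $\bbZ^2$, using transfer matrices, by Black, Damanik, Malinovitch, and Young \cite{BDMY}. In the continuum, the only earlier proof we know of is that of \cite{BDKMY}. We take our starting point from Section~3.2 of that paper: outside the guide, a Fourier mode of an eigenfunction vanishes if the energy is above the threshold of that mode, by Rellich's theorem \cite{Rellich}, and is harmonic if the energy equals the threshold. We reprove this in Appendix~\ref{sec:appendix}.

Trading an embedded eigenvalue for an isolated one is an old strategy. Filonov and Klopp \cite{FilonovKlopp} do so by complex deformation, away from the thresholds, to prove that $H$ has purely absolutely continuous spectrum even for superexponentially decaying $V$. We neither use nor reprove their theorem. Closer to our approach are the variational treatments of guided modes by Bonnet-Bendhia and Starling \cite{BBS} and Shipman and Volkov \cite{ShipmanVolkov}, where a guided mode solves a self-adjoint problem together with the side condition that its propagating harmonics vanish. What appears to be new here is the penalty \eqref{eq:W}. It is bounded, it keeps the problem linear in the energy, and it treats thresholds like any other energy.

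The remaining ingredients are classical. We complexify the quasimomentum as in Thomas \cite{Thomas}; the estimate we use also appears in \cite[Lem.~2.1]{FilonovKlopp}. The dynamical argument combines the integral formula of Radin and Simon \cite{RadinSimon}, the fiberwise time averaging of Asch and Knauf \cite{AschKnauf}, and Simon's argument for the absence of ballistic motion \cite{Simon}, as was done in \cite{BDMY,BDKMY}. Analyticity of bands off a null set goes back to Wilcox \cite{Wilcox}. We give all of these arguments in the form needed.

\subsection{Overview of the proof}
On the $j$-th Fourier mode in $y$, the free fiber operator has spectrum $[(k+2\pi j)^2,\infty)$. So only finitely many modes contribute essential spectrum at or below a given eigenvalue $E$. In those modes, an eigenfunction is harmonic for $|x|>1$. We charge an energy $M>E$ for the component of those modes orthogonal to all such functions. The eigenfunction is unaffected. However, square integrable harmonic functions have uniformly small tails, so up to a relatively compact error the penalty simply adds $M$ to those modes. The essential spectrum now starts above $E$.

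The discrete eigenvalues of the penalized operator are analytic in $k_1$, and Thomas's argument shows that they are not constant. By the Feynman--Hellmann formula, for all but countably many $k_1$, every eigenfunction of $H(k)$ then has non-zero mean velocity in the $y_1$ direction. Theorem~\ref{thm:transport} follows by averaging in time. In particular, we need no layer potentials, Bessel function estimates, variation of an artificial boundary, or theory of analytic varieties.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the standard results we use. Section~\ref{sec:penalty} constructs the penalized operators, and Section~\ref{sec:velocity} uses them to show that the group velocity does not vanish. The two theorems are proved, independently of each other, in Section~\ref{sec:proofs}. Appendix~\ref{sec:appendix} contains a computation in spherical harmonics.

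\section{Preliminaries}\label{sec:prelim}
\subsection{Floquet theory}
Let $\bbT^m=\bbR^m/\bbZ^m$. The formula\footnote{The opposite sign in the exponent only relabels the fibers and gives the same space $\Hsur$.}
\begin{align*}
\psi_k(x,y)=\sum_{j\in\bbZ^m}e^{-ik\cdot(y+j)}\psi(x,y+j)
\end{align*}
defines a unitary map $U:\psi\mapsto(\psi_k)_{k\in\calB}$ from $L^2(\bbR^{n+m})$ onto $\int_\calB^\oplus L^2(\calC)\,\frac{dk}{(2\pi)^m}$; see \cite[Sec.~4]{Kuchment}. It takes the momentum $P=-i\nabla$ and the Hamiltonian $H$ to the direct integrals of
\begin{align*}
P(k)=(-i\nabla_x,\,-i\nabla_y+k),\qquad H(k)=P(k)^2+V,
\end{align*}
where $H(k)$ has domain $H^2(\calC)$ and form domain $H^1(\calC)$. The square of a vector, real or complex, always means the sum of the squares of its entries. We expand $u\in L^2(\calC)$ in Fourier modes as $u=\sum_{j\in\bbZ^m}u_j(x)e^{2\pi ij\cdot y}$.

\subsection{Perturbation theory}
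Let $T(k)=H(k)+W$, with $W$ bounded, self-adjoint, and independent of $k$. As a map $H^2(\calC)\to L^2(\calC)$, $T(k)$ is a polynomial in $k$, and it is a self-adjoint analytic family of type (A) in each $k_i$. Besides Weyl's theorem on the essential spectrum and the Rellich--Kondrachov theorem, we use three textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Riesz projections} \cite[Sec.~VII.1.3]{Kato}. If a circle avoids $\sigma(T(k_0))$, then for real $k$ near $k_0$ the spectral projection $\frac1{2\pi i}\oint(z-T(k))^{-1}dz$ is analytic in $k$ and has constant rank. The same holds for analytic families of bounded operators.
\item[(F2)] \emph{Analytic eigenvalue branches} \cite[Thm.~XII.13]{RS4}. Let $E_0$ be a discrete eigenvalue of $T(k_0)$. There are an open interval $I\ni E_0$ and finitely many analytic functions $\lambda_i$ with $\lambda_i(0)=E_0$ such that, for small real $s$, the spectrum of $T(k_0+s\e_1)$ in $I$ consists of the eigenvalues $\lambda_i(s)$. Here $\e_1=(1,0,\dots,0)\in\bbR^m$.
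\item[(F3)] \emph{The analytic Fredholm theorem} \cite[Thm.~VI.14]{RS1}. Let $F(z)$ be an analytic family of compact operators on a connected open subset of $\bbC$. If $1+F(z)$ is invertible at one point, then the points where it is not invertible do not accumulate in that set.
\end{enumerate}

\section{Construction of the penalized operators}\label{sec:penalty}
\subsection{The exterior problem}
Consider the closed subspace
\begin{align*}
\calN=\{f\in L^2(\bbR^n)\mid\Delta f=0\text{ in }\{|x|>1\}\}.
\end{align*}
No condition is imposed on $f$ inside the unit ball or across its boundary. The next lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:exterior}
\begin{enumerate}
\item If $f\in L^2(\bbR^n)$ solves $-\Delta f=\mu f$ in $\{|x|>1\}$ for some $\mu\geq0$, then $f\in\calN$.
\item If $f\in\calN$ and $R\geq1$, then $\|\one_{|x|>R}f\|\leq R^{-1/2}\|f\|$.
\end{enumerate}
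\end{lemma}

\subsection{The penalized operators}
Let $N$ be the orthogonal projection onto $\calN$, acting on $L^2(\calC)$ in the $x$ variable. For a finite set $J\subset\bbZ^m$, let $\chi_J$ be the orthogonal projection onto the Fourier modes $j\in J$. These two projections commute. Given $J$ and an integer $M\geq1$, define
\begin{align}\label{eq:W}
W=M\chi_J(1-N)\geq0,\qquad \tH(k)=H(k)+W,
\end{align}
and, for real $k$, the continuous function
\begin{align*}
\tau(k)=\min_{j\in\bbZ^m}\big[(k+2\pi j)^2+M\one_J(j)\big].
\end{align*}
We leave the pair $(J,M)$ out of the notation. There are only countably many such pairs.

It is useful to split
\begin{align*}
\tH(k)=A(k)+K,\qquad A(k)=P(k)^2+M\chi_J,\qquad K=V-M\chi_JN.
\end{align*}
Then $K$ is bounded and self-adjoint, and $A(k)$ is the Fourier multiplier with symbol
\begin{align}\label{eq:symbol}
\xi^2+(k+2\pi j)^2+M\one_J(j),\qquad(\xi,j)\in\bbR^n\times\bbZ^m.
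\end{align}

\begin{proposition}\label{pr:discrete}
The operator $K$ is compact from $H^2(\calC)$ to $L^2(\calC)$. For real $k$, the spectrum of $\tH(k)$ below $\tau(k)$ is discrete.
\end{proposition}
\begin{proof}
For $R\geq1$, \eqref{eq:V} and Lemma~\ref{lem:exterior}(2) give
\begin{align*}
\|K\one_{|x|>R}\|\leq M\|N\one_{|x|>R}\|=M\|\one_{|x|>R}N\|\leq MR^{-1/2}.
\end{align*}
So $K$ is the norm limit of the operators $K\one_{|x|\leq R}$, which are compact from $H^2$ to $L^2$ by Rellich--Kondrachov. Weyl's theorem now gives $\sigma_{\mathrm{ess}}(\tH(k))=\sigma_{\mathrm{ess}}(A(k))=[\tau(k),\infty)$.
\end{proof}

The key point is that every eigenvalue of $H(k)$ appears in one of these discrete spectra. For $(k,E)\in\calB\times\bbR$, define the finite set
\begin{align*}
J(k,E)=\{j\in\bbZ^m\mid(k+2\pi j)^2\leq E\}.
\end{align*}

\begin{proposition}\label{pr:key}
If $J=J(k,E)$, then
\begin{align*}
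\ker(H(k)-E)=\ker(\tH(k)-E)\cap\ker W.
\end{align*}
If in addition $M>E$, then $E<\tau(k)$.
\end{proposition}
\begin{proof}
Let $H(k)u=Eu$. Since $V$ vanishes for $|x|>1$, each Fourier mode satisfies
\begin{align*}
-\Delta u_j=\big(E-(k+2\pi j)^2\big)u_j\quad\text{in }\{|x|>1\}.
\end{align*}
By Lemma~\ref{lem:exterior}(1), $u_j\in\calN$ for all $j\in J$, which says that $Wu=0$. As $H(k)$ and $\tH(k)$ agree on $H^2(\calC)\cap\ker W$, the identity follows. Finally, every term in the minimum defining $\tau(k)$ exceeds $E$: for $j\in J$ because $M>E$, and for $j\notin J$ by the definition of $J(k,E)$.
\end{proof}

Note that $\tH(k)$ may have eigenvalues that $H(k)$ lacks. Thus, an embedded eigenvalue of $H(k)$ may disappear when $k$ is varied, even though it continues as an eigenvalue of $\tH(k)$.

\section{Non-vanishing of the group velocity}\label{sec:velocity}
\subsection{Non-constancy of the energies}
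Thomas's argument applies directly to $\tH(k)$, because the penalty does not change the imaginary part of the symbol.

\begin{lemma}\label{lem:thomas}
Fix $(J,M)$. Let $k\in\calB$ with $k_1\neq0$, and let $E<\tau(k)$. Then for all sufficiently small real $s\neq0$, $E$ is not an eigenvalue of $\tH(k+s\e_1)$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ so that $E<\tau(k+s\e_1)$ and $\dist(k_1+s,2\pi\bbZ)\geq\delta$ whenever $|s|<\delta$. Let $z=s+i\eta$ lie in the strip $|s|<\delta$. By \eqref{eq:symbol}, the symbol of $A(k+z\e_1)-E$ is positive when $\eta=0$, and its imaginary part satisfies
\begin{align*}
|2\eta(k_1+s+2\pi j_1)|\geq2\delta|\eta|.
\end{align*}
So the symbol never vanishes, and at infinity it is asymptotic to $\xi^2+(2\pi j)^2$. Hence $A(k+z\e_1)-E:H^2\to L^2$ is invertible throughout the strip, with inverse analytic in $z$. By Proposition~\ref{pr:discrete},
\begin{align*}
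F(z)=K(A(k+z\e_1)-E)^{-1}
\end{align*}
is an analytic family of compact operators on $L^2(\calC)$. Moreover, $\|F(z)\|\leq\|K\|/(2\delta|\eta|)<1$ for large $|\eta|$. By (F3),
\begin{align*}
\tH(k+z\e_1)-E=(1+F(z))(A(k+z\e_1)-E)
\end{align*}
is invertible for all small $z\neq0$.
\end{proof}

\subsection{The velocity of an eigenfunction}
Recall that $P_{n+1}(k)=-i\partial_{y_1}+k_1$ is the momentum in the first periodic direction.

\begin{proposition}\label{pr:velocity}
Fix $k_2,\dots,k_m$. For all but countably many $k_1\in(0,2\pi)$, every eigenfunction $u\neq0$ of $H(k)$ satisfies $\langle u,P_{n+1}(k)u\rangle\neq0$.
\end{proposition}
\begin{proof}
We regard everything as a function of $s=k_1$. Fix $(J,M)$, and call $(s,E)$ \emph{critical} if $E<\tau(s)$ and some non-zero $u\in\ker(\tH(s)-E)$ has $\langle u,P_{n+1}(s)u\rangle=0$. By Proposition~\ref{pr:key}, it is enough to show that for each $(J,M)$ the set of critical pairs is countable. We show that each of its points $(s_0,E_0)$ is isolated.

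By Proposition~\ref{pr:discrete} and (F2), for $s$ near $s_0$ the spectrum of $\tH(s)$ near $E_0$ is given by finitely many distinct analytic functions $\lambda_i(s)$, all equal to $E_0$ at $s_0$. None of them is constant, by Lemma~\ref{lem:thomas}. So for $s\neq s_0$ close to $s_0$, the values $\lambda_i(s)$ are distinct and the derivatives $\lambda_i'(s)$ are non-zero.

Fix such an $s$ and let $\tH(s)u=\lambda_i(s)u$ with $u\neq0$. Applying the projection in (F1) to $u$ gives vectors $u(r)\in\ker(\tH(r)-\lambda_i(r))$ with $u(r)\to u$ as $r\to s$. By self-adjointness,
\begin{align*}
(\lambda_i(r)-\lambda_i(s))\langle u(r),u\rangle
&=\langle u(r),(\tH(r)-\tH(s))u\rangle\\
&=(r-s)\langle u(r),(2P_{n+1}(s)+r-s)u\rangle.
\end{align*}
Dividing by $r-s$ and letting $r\to s$ gives the Feynman--Hellmann formula
\begin{align*}
2\langle u,P_{n+1}(s)u\rangle=\lambda_i'(s)\|u\|^2\neq0.
\end{align*}
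Thus no other pair near $(s_0,E_0)$ is critical.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{Directional ballistic transport}
\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Let $q$ be one of the $n+m$ coordinates, and let $p$ and $p(k)$ be the corresponding components of $P$ and $P(k)$. Conservation of energy gives
\begin{align}\label{eq:energy}
\|P(k)e^{-itH(k)}u\|^2\leq\|P(k)u\|^2+2\|V\|_\infty\|u\|^2,\qquad u\in H^1(\calC),
\end{align}
and the same bound holds for $P$ and $H$.

\emph{Step 1: position is the integral of velocity.} For $R\geq1$, let $\phi_R=R\sin(q/R)$. Multiplication by $\phi_R$ preserves $H^2$, and
\begin{align}\label{eq:comm}
i[H,\phi_R]=2\cos(q/R)\,p+iR^{-1}\sin(q/R)=:C_R.
\end{align}
As maps $H^1\to L^2$, the $C_R$ are uniformly bounded and converge strongly to $2p$. The identity
\begin{align*}
e^{itH}\phi_Re^{-itH}\psi=\phi_R\psi+\int_0^te^{isH}C_Re^{-isH}\psi\,ds
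\end{align*}
holds on $H^2$ by differentiation, and hence on $H^1$ by density. Now take $\psi$ as in the theorem and let $R\to\infty$, noting that $|\phi_R|\leq|q|$ and $\phi_R\to q$ pointwise. The right side converges, so $qe^{-itH}\psi\in L^2$ by Fatou's lemma, and dominated convergence yields
\begin{align}\label{eq:RS}
\frac1tq_H(t)\psi=\frac1tq\psi+\frac2t\int_0^tp_H(s)\psi\,ds.
\end{align}

\emph{Step 2: the limit exists.} The Floquet transform of the last term in \eqref{eq:RS} is $k\mapsto v_t(k)\psi_k$, where
\begin{align*}
v_t(k)u=\frac2t\int_0^te^{isH(k)}p(k)e^{-isH(k)}u\,ds.
\end{align*}
Let $\Pi_E(k)$ be the orthogonal projection onto $\ker(H(k)-E)$. If $H(k)u=Eu$, then by the spectral theorem
\begin{align*}
v_t(k)u=\frac2t\int_0^te^{is(H(k)-E)}p(k)u\,ds\longrightarrow2\Pi_E(k)p(k)u\qquad(t\to\infty).
\end{align*}
For a.e.\ $k$ we have $\psi_k\in\Hpp(k)\cap H^1(\calC)$, and we consider only such $k$. The expansion $\psi_k=\sum_E\Pi_E(k)\psi_k$ then converges in the form domain $H^1(\calC)$. By \eqref{eq:energy}, the maps $v_t(k):H^1\to L^2$ are bounded uniformly in $t$ and $k\in\calB$. Therefore,
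\begin{align}\label{eq:w}
v_t(k)\psi_k\longrightarrow w(k):=2\sum_E\Pi_E(k)p(k)\Pi_E(k)\psi_k.
\end{align}
In particular, $w$ is measurable. Since $\int_\calB\|\psi_k\|_{H^1}^2\,dk<\infty$, dominated convergence in $k$ shows that $t^{-1}q_H(t)\psi\to U^*w$ in norm.

\emph{Step 3: the transverse directions.} Let $q$ be one of the $x$ coordinates. Then $\phi_R$ is a function on $\calC$, and \eqref{eq:comm} holds with $H(k)$ and $p(k)$ in place of $H$ and $p$. For $u,u'\in\ker(H(k)-E)$,
\begin{align*}
0=\langle u',i[H(k),\phi_R]u\rangle\longrightarrow2\langle u',p(k)u\rangle\qquad(R\to\infty).
\end{align*}
So every term in \eqref{eq:w} vanishes, and $t^{-1}X_H(t)\psi\to0$.

\emph{Step 4: the periodic directions.} By Step 2, $t^{-1}Y_H(t)\psi$ converges. To see that the limit is non-zero, take $q=y_1$ and consider the measurable set $Z=\{k\mid\psi_k\neq0,\ w(k)=0\}$. If $k\in Z$, then $u=\Pi_E(k)\psi_k$ is non-zero for some $E$, and \eqref{eq:w} gives
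\begin{align*}
2\langle u,P_{n+1}(k)u\rangle=\langle u,w(k)\rangle=0.
\end{align*}
By Proposition~\ref{pr:velocity}, $Z$ meets each line parallel to $\e_1$ in a countable set, so $Z$ is null by Fubini's theorem. As $\psi\neq0$, it follows that $w\neq0$.
\end{proof}

\subsection{Analytic variation of the surface states}
This subsection is not needed for Theorem~\ref{thm:transport}. We use that a real-analytic function on a ball either vanishes identically or has a null zero set \cite{Mityagin}. Consequently, the sign of a real-valued analytic function is locally constant on an open subset of full measure. So is the rank of an analytic matrix, as one sees from its minors. To \emph{refine} a ball will mean to replace it by countably many open sub-balls that cover it up to a null set, on each of which such a quantity is constant.

We also note that the range of an analytic finite rank projection has local analytic frames, obtained by applying the projection to a basis of its range at one point. Ranks and traces of operators on this range are therefore those of analytic matrices.

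\begin{proof}[Proof of Theorem~\ref{thm:analyticity}]
\emph{Step 1: branches of $\tH$.} Fix $(J,M)$. By Proposition~\ref{pr:discrete}, we can cover the set $\{(k,E)\in(0,2\pi)^m\times\bbR\mid E<\tau(k)\}$ by countably many sets $O\times(a,b)$, where $O\subset(0,2\pi)^m$ is an open ball on which $b<\tau(k)$ and $a,b\notin\sigma(\tH(k))$. By (F1), the spectral projection $\Pi(k)$ of $\tH(k)$ for $(a,b)$ is analytic on $O$, with constant finite rank $d$. The analytic matrix
\begin{align*}
\Big(\tr\big(\tH(k)^{r+r'}\Pi(k)\big)\Big)_{0\leq r,r'<d}
\end{align*}
is the Gram matrix of the monomials $1,E,\dots,E^{d-1}$ with respect to the eigenvalue counting measure on $(a,b)$. As in Hermite's classical root count, its rank is the number of distinct eigenvalues in $(a,b)$. After refining $O$, this number is constant.

Now draw small disjoint circles around these eigenvalues at some point of $O$. For nearby $k$, each circle encloses at least one eigenvalue by (F1), and hence exactly one. Its eigenprojection $\tpi(k)$ is therefore analytic, and so is the eigenvalue itself, $\lambda(k)=\tr(\tH(k)\tpi(k))/\tr\tpi(k)$.

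We obtain countably many \emph{branches} $(O,\lambda,\tpi)$, each defined on a ball, which for a.e.\ $k$ account for all eigenvalues of $\tH(k)$ below $\tau(k)$. By Lemma~\ref{lem:thomas}, no $\lambda$ is constant, so $\nabla\lambda\neq0$ almost everywhere.

\emph{Step 2: branches of $H$.} On a given branch, $\lambda$ is bounded, so all but finitely many of the functions $\lambda(k)-(k+2\pi j)^2$ are negative on $O$. After refining, they all have constant sign, possibly zero. Then $J(k,\lambda(k))$ is constant on $O$, and we keep the branch only if this set equals $J$. Since $W\geq0$, Proposition~\ref{pr:key} gives
\begin{align*}
\ker(H(k)-\lambda(k))=\Ran\tpi(k)\cap\ker W=\ker G(k),
\end{align*}
where $G(k)=1-\tpi(k)+\tpi(k)W\tpi(k)$. The dimension of this space is the nullity of $\tpi(k)W\tpi(k)$ on $\Ran\tpi(k)$. We refine once more to make it constant, and discard the branch if it is zero.

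The analytic self-adjoint family $G(k)$ differs from the identity by a finite rank operator, so $0$ is an isolated eigenvalue. It has constant multiplicity, so by (F1) the orthogonal projection $\pi(k)$ onto $\ker G(k)$ is analytic. Enumerate the remaining branches, for all $(J,M)$ together, as $(O_l,\lambda_l,\pi_l)$. By Proposition~\ref{pr:key}, for a.e.\ $k$ they account for every eigenvalue of $H(k)$.

\emph{Step 3: removing repetitions.} On the convex set $O_l\cap O_{l'}$, the functions $\lambda_l$ and $\lambda_{l'}$ agree either identically or only on a null set. Let $U_l$ be $O_l$ with $\overline{O_{l'}}$ removed for each $l'<l$ for which they agree identically. Then $U_l$ is open. Boundaries of balls are null, so for a.e.\ $k$ each eigenvalue $E$ of $H(k)$ equals $\lambda_l(k)$ for exactly one $l$ with $k\in U_l$, namely the least $l$ with $k\in O_l$ and $\lambda_l(k)=E$.
\end{proof}

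\appendix
\section{Exterior solutions on $\bbR^n$}\label{sec:appendix}
\begin{proof}[Proof of Lemma~\ref{lem:exterior}]
Let $f\in L^2(\bbR^n)$ solve $-\Delta f=\mu f$ in $\{|x|>1\}$, with $\mu\geq0$. It is smooth there by elliptic regularity. If $n=1$, then on each half-line $f$ is affine or trigonometric, hence zero, and both claims follow.

Let $n\geq2$, and fix an orthonormal basis of spherical harmonics. For a basis element $S$ of degree $\ell$, put $h_S(r)=r^{(n-1)/2}\langle S,f(r\,\cdot)\rangle_{L^2(\mathbb S^{n-1})}$. Then
\begin{align}\label{eq:parseval}
\|\one_{|x|>R}f\|^2=\sum_S\int_R^\infty|h_S(r)|^2\,dr,\qquad R\geq1,
\end{align}
and on $(1,\infty)$,
\begin{align*}
-h_S''+\frac{\nu^2-1/4}{r^2}h_S=\mu h_S,\qquad\nu=\ell+\frac n2-1\geq0.
\end{align*}

Suppose that $\mu>0$. Since $r^{-2}$ is integrable at infinity, every non-zero solution has the form $c_+e^{i\sqrt\mu r}+c_-e^{-i\sqrt\mu r}+o(1)$ with $(c_+,c_-)\neq0$, and so is not square integrable. Hence $f=0$ for $|x|>1$, which is Rellich's theorem. This proves (1), the case $\mu=0$ being the definition of $\calN$.

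Suppose that $\mu=0$. The solutions are spanned by $r^{1/2\pm\nu}$, or by $r^{1/2}$ and $r^{1/2}\log r$ if $\nu=0$. A non-zero $h_S$ must therefore be a multiple of $r^{1/2-\nu}$ with $\nu>1$. As $2\nu$ is an integer, $\nu\geq3/2$, and so
\begin{align*}
\int_R^\infty|h_S|^2\,dr=R^{2-2\nu}\int_1^\infty|h_S|^2\,dr\leq\frac1R\int_1^\infty|h_S|^2\,dr.
\end{align*}
Inserting this into \eqref{eq:parseval} proves (2).
\end{proof}

\end{document}
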